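\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{The size of a first countable weakly Lindel\"of space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Ginsburg and Woods proved in 1978 that $|X| \le 2^{wL(X)\chi(X)}$ for every normal space $X$, and asked whether regularity suffices. We answer their question in the negative, in ZFC, and determine how large a first countable weakly Lindel\"of regular space can be.

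For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item no cardinal $\le \kappa$ is measurable;

\smallskip

\item there is a first countable weakly Lindel\"of regular space of size at least $\kappa$.
\end{enumerate}

The examples can be given much additional structure. If (1) holds, then there are first countable, 0-dimensional, weakly Lindel\"of spaces of size $(2^\kappa)^+$ of both of the following kinds:
\begin{enumerate}[(i)]
\item metacompact Moore spaces;

\smallskip

\item homogeneous pseudocompact spaces with a dense completely metrizable subspace.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The weak Lindel\"of number $wL(X)$ of a topological space $X$ is the least infinite cardinal $\kappa$ such that every open cover of $X$ has a subfamily of size at most $\kappa$ with dense union. If $wL(X) = \omega$ then $X$ is called {\em weakly Lindel\"of}. This number lies below both the Lindel\"of number and the cellularity, so the inequality
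\begin{equation}\label{eq:bgw}
|X| \le 2^{wL(X)\chi(X)},
\end{equation}
where valid, unifies the classical cardinality bounds of Arhangel'skii and of Hajnal and Juh\'asz. Bell, Ginsburg and Woods proved \eqref{eq:bgw} for normal spaces, refuted it for Hausdorff spaces, and asked in \cite[Question 4.1]{BGW} whether it holds for regular spaces. Our purpose is to show that it does not, already when $wL(X) = \chi(X) = \omega$, and to find out how badly it fails.

The question has been repeated many times, for instance in \cite{H}, \cite{BS} and \cite{BCG}, and for Tychonoff spaces in \cite{BC}. The partial answers known to us are all positive. Thus \eqref{eq:bgw} holds for Hausdorff spaces with a dense set of isolated points \cite{DPo}, for Baire spaces with a rank 2 diagonal \cite{BBR}, for spaces with a regular $G_\delta$-diagonal \cite{G}, and for regular spaces in which densely many points have a normal or a CCC neighborhood \cite{BC}. By \cite{BS}, a first countable regular space has size at most $\cont$ if the second player has a winning strategy in the weak Lindel\"of game of length $\omega_1$. Two special cases of the problem were left open in \cite{BBR} and \cite{BS}, and our examples settle these as well.

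Our construction has parallels in the paper \cite{JMSS} of Juh\'asz, van Mill, Soukup and Szentmikl\'ossy, whose subject is the densities of dense subspaces. To pass from Hausdorff to regular examples, they give each piece of their space a private block of coordinates in a Cantor cube, and use that a basic clopen set sees only finitely many blocks \cite[Theorem 2.3]{JMSS}. In their Section 3 they attach to an ideal a 0-dimensional space, whose basic sets $B(s,I)$ prescribe a finite stem and forbid a member of the ideal. We borrow this notation. Each of our points is a finite stem together with a countably generated ideal. It owns a private block of coordinates, and the sets $B(s,I)$ regulate where these coordinates may be used.

We have some further debts. On finite sets, the $B(s,I)$ are basic sets of the kind used by Pixley and Roy \cite{PR}. Adding $\omega$ many levels of points, each taking care of the ultrafilters on what was built before, is the plan of Juh\'asz's large $T_1$ Lindel\"of spaces with points $G_\delta$, see \cite{J}. Non-measurability was used by Bella and Yaschenko \cite{BY} to obtain large first countable almost Lindel\"of Hausdorff spaces. The examples of \cite{J} and \cite{BY} are not regular.

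From here on, all spaces are non-empty and Hausdorff. A space is {\em 0-dimensional} if it has a base of clopen sets, so such spaces are Tychonoff. We write $\tau^+(X)$ for the family of non-empty open subsets of $X$. Measurable cardinals are uncountable. Recall that a set $L$ carries a countably complete free ultrafilter iff some cardinal $\le |L|$ is measurable.

Our examples will be weakly Lindel\"of for the following strong reason.

\begin{definition}
A family $\mathcal{B} \subs \tau^+(X)$ is {\em anchored} in $X$ if every open cover of $X$ has a finite subfamily whose union meets each member of $\mathcal{B}$. The space $X$ is {\em $\sigma$-anchored} if it has a $\pi$-base that is the union of countably many anchored families.
\end{definition}

Two easy propositions contain all that we need about this notion. The first restates it in terms of ultrafilter limits of open sets, as studied in \cite{GS}. If $u$ is an ultrafilter on $J$, then $x$ is a {\em $u$-limit point} of $\{B_i : i \in J\}$ if $\{i \in J : U \cap B_i \ne \emptyset\} \in u$ for every neighborhood $U$ of $x$.

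\begin{proposition}\label{pr:uf}
A family $\{B_i : i \in J\} \subs \tau^+(X)$ is anchored iff it has a $u$-limit point for every ultrafilter $u$ on $J$.
\end{proposition}

\begin{proof}
For open $U$ let $J(U) = \{i \in J : U \cap B_i \ne \emptyset\}$. If there is no $u$-limit point, then the open sets $U$ with $J(U) \notin u$ cover $X$. Finitely many such sets $J(U)$ never cover $J$, so the family is not anchored. Conversely, if the open cover $\mathcal{U}$ shows that the family is not anchored, then $\{J \setm J(U) : U \in \mathcal{U}\}$ extends to an ultrafilter $u$, and there is no $u$-limit point.
\end{proof}

In the $n$th inning of the game $G^\omega_{fin}(\mathcal{O},\mathcal{D})$ on $X$, where $n < \omega$, the first player chooses an open cover of $X$ and the second player chooses a finite subfamily of it. The second player wins if the union of all the sets he has chosen is dense.

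\begin{proposition}\label{pr:anch}
\begin{enumerate}[(a)]
\item If $X$ is $\sigma$-anchored, then the second player has a winning strategy in $G^\omega_{fin}(\mathcal{O},\mathcal{D})$ on $X$. In particular, $X$ is weakly Lindel\"of.

\smallskip

\item A space with a dense $\sigma$-anchored subspace is $\sigma$-anchored.

\smallskip

\item If $X$ is $\sigma$-anchored then so is $X^\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bigcup_{n<\omega} \mathcal{B}_n$ be a $\pi$-base of $X$ with each $\mathcal{B}_n$ anchored.

(a) In the $n$th inning the second player meets all members of $\mathcal{B}_n$. For the last statement, let the first player repeat a single cover.

(b) If $X$ is dense in $E$, then the open subsets of $E$ that include a member of $\mathcal{B}_n$ form an anchored family in $E$. The union of these families is $\tau^+(E)$.

(c) Fix $n_0, \dots, n_{k-1} < \omega$. It is enough to show that the boxes
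$$B_0 \times \dots \times B_{k-1} \times X^{\omega \setm k}, \qquad B_i \in \mathcal{B}_{n_i},$$
form an anchored family. Given an ultrafilter $u$ on $\prod_{i<k} \mathcal{B}_{n_i}$, let $u_i$ be its $i$th projection and let $x_i$ be a $u_i$-limit point of $\mathcal{B}_{n_i}$. Any point of $X^\omega$ beginning with $x_0, \dots, x_{k-1}$ is a $u$-limit point of the boxes, so Proposition \ref{pr:uf} applies.
\end{proof}

\section{Finding the exact bound}

If $\cont$ is not a bound for the size of first countable weakly Lindel\"of regular spaces, is there any bound? We show in this section that the first measurable cardinal is one, and that there is no better one.

We begin with the positive half. It is an analogue of Arhangel'skii's bound for Lindel\"of spaces with points $G_\delta$, see \cite{J}. Regularity can be weakened here to the {\em Urysohn} property: distinct points have neighborhoods with disjoint closures.

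\begin{theorem}\label{tm:upper}
If $X$ is a first countable weakly Lindel\"of Urysohn space, then no cardinal $\le |X|$ is measurable.
\end{theorem}

\begin{proof}
Suppose that $u$ is a countably complete free ultrafilter on $X$. Fix a decreasing open local base $\{V_n(x) : n < \omega\}$ at each $x \in X$. We claim that for every $k < \omega$ there is a point $x_k$ with
$$H_k = \{y \in X : x_k \in \overline{V_k(y)}\} \in u.$$
If this fails for $k$, then countable completeness gives, for every $x \in X$, some $n(x) < \omega$ such that
$$A_x = \{y \in X : V_{n(x)}(x) \cap V_k(y) = \emptyset\} \in u.$$
Take a countable $C \subs X$ for which $\bigcup\{V_{n(x)}(x) : x \in C\}$ is dense, and pick $y \in \bigcap\{A_x : x \in C\}$. Then $V_k(y)$ misses this dense set, which is absurd.

Now choose distinct $y, y' \in \bigcap_{k<\omega} H_k$. The closures of $V_k(y)$ and $V_k(y')$ meet for every $k$, so $X$ is not Urysohn.
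\end{proof}

In order to control the exact size of our examples, we use a quantitative form of non-measurability. Let us say that a family $\mathcal{F}$ of functions from $L$ to $\omega$ is {\em sufficient} for $L$ if for every free ultrafilter $u$ on $L$ there is $f \in \mathcal{F}$ with
$$\{\xi \in L : f(\xi) > n\} \in u \quad \text{for all } n < \omega.$$
We call an infinite cardinal $\kappa$ a {\em Mr\'owka cardinal} if it has a sufficient family of size at most $\kappa$. Conditions of this kind, and the next lemma, go back to \cite{My}, \cite{J69} and \cite{Mr}. We include the short proof.

\begin{lemma}\label{lm:mrowka}
\begin{enumerate}[(a)]
\item If $\mu$ is infinite and no cardinal $\le \mu$ is measurable, then $2^\mu$ is a Mr\'owka cardinal.

\smallskip

\item If $\kappa$ is a Mr\'owka cardinal then so is $\kappa^+$.
\end{enumerate}
In particular, $\cont^+$ is a Mr\'owka cardinal.
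\end{lemma}

\begin{proof}
(a) No free ultrafilter on $\mu$ is countably complete, so the family of all functions from $\mu$ to $\omega$ is sufficient for $\mu$. Let $L = \{0,1\}^\mu$. For distinct $y,z \in L$ let $\delta_z(y)$ be the first coordinate where they differ, and let $\delta_z(z) = 0$. A free ultrafilter $u$ on $L$ converges to some $z$ in the product topology, and then $\delta_z$ is constant on no member of $u$. So the image of $u$ under $\delta_z$ is a free ultrafilter on $\mu$. Hence the $2^\mu$ many functions $g \circ \delta_z$, where $z \in L$ and $g : \mu \to \omega$, are sufficient for $L$.

(b) For $\xi < \kappa^+$ fix $e_\xi : \kappa^+ \to \kappa$ that is one-to-one on $\xi$, and define $h_\alpha : \kappa^+ \to \kappa$ by $h_\alpha(\xi) = e_\xi(\alpha)$. It suffices to show that each free ultrafilter $u$ on $\kappa^+$ has a free image under some $e_\xi$ or some $h_\alpha$, for then we may compose these maps with the members of a sufficient family for $\kappa$.

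If some ordinal $\xi < \kappa^+$ belongs to $u$, then $e_\xi$ works. Otherwise $u$ contains all final segments of $\kappa^+$. If each $h_\alpha$ were constant on a member of $u$, then the constant would be the same for some $\alpha < \beta < \kappa^+$. We would get $\xi > \beta$ with $e_\xi(\alpha) = e_\xi(\beta)$, a contradiction.
\end{proof}

Here is our main result.

\begin{theorem}\label{tm:main}
For every Mr\'owka cardinal $\kappa$ there is a $\sigma$-anchored, 0-dimensional, metacompact Moore space $X$ with $|X| = c(X) = \kappa$.
\end{theorem}

We fix a Mr\'owka cardinal $\kappa$ and prepare the proof in several steps. The first is to define analogues of the basic sets of the ideal spaces of \cite{JMSS} on finite subsets of an arbitrary set.

\begin{definition}
Let $L$ be a set. For $r \in [L]^{<\omega}$ and $I \subs L$ put
$$B(r,I) = \{s \in [L]^{<\omega} : r \subs s \text{ and } s \cap I \subs r\}.$$
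An {\em exhaustion} of $L$ is a sequence $I_0 \subs I_1 \subs \cdots$ with union $L$, where repetitions are allowed.
\end{definition}

Thus an exhaustion is a countable base for an ideal that contains the finite subsets of $L$. The sets $B(r,I_n)$ then converge to the stem $r$ in the Cantor cube $\{0,1\}^L$. The next lemma says that $\kappa$ many such countable filter bases catch all ultrafilters on sets of a fixed finite size.

\begin{lemma}\label{lm:ideal}
If $|L| \le \kappa$, then there is a non-empty family $\mathfrak{I}$ of at most $\kappa$ exhaustions of $L$ with the following property. Whenever $l < \omega$ and $u$ is an ultrafilter on a set $S \subs [L]^l$, there are $r \in [L]^{<\omega}$ and $\seq{I_n : n < \omega} \in \mathfrak{I}$ such that $S \cap B(r,I_n) \in u$ for all $n < \omega$.
\end{lemma}

\begin{proof}
Identifying $L$ with a subset of $\kappa$ and taking restrictions, we get a sufficient family $\mathcal{F}$ for $L$ with $|\mathcal{F}| \le \kappa$. Every finite, possibly empty, $F \subs \mathcal{F}$ determines the exhaustion
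$$I^F_n = \{\lambda \in L : f(\lambda) \le n \text{ for all } f \in F\}.$$
Let $\mathfrak{I}$ consist of these.

Given $S$ and $u$, list each $s \in S$ as $s = \{s(k) : k < l\}$. Let $K$ be the set of those $k < l$ for which $s \mapsto s(k)$ has a constant value $\lambda_k$ on a member of $u$. For $k \in l \setm K$ the image of $u$ under this map is free, so there is $f_k \in \mathcal{F}$ with $\{s \in S : f_k(s(k)) > n\} \in u$ for all $n$. Put $r = \{\lambda_k : k \in K\}$ and $F = \{f_k : k \in l \setm K\}$. For each $n$, the set of those $s \in S$ which satisfy $s(k) = \lambda_k$ for $k \in K$ and $f_k(s(k)) > n$ for $k \in l \setm K$ belongs to $u$, and it is included in $B(r,I^F_n)$.
\end{proof}

We now define, by recursion on $l < \omega$, pairwise disjoint sets $X_l$ of size $\kappa$ and non-empty families $T_l$. Each $x \in X_l$ will own the block of coordinates $\{x\} \times \omega$. We write
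$$X_{<l} = \bigcup_{k<l} X_k \quad\text{and}\quad \Lambda_l = X_{<l} \times \omega,$$
and we shall have $T_l \subs [\Lambda_l]^l$. To start, let $T_0 = \{\emptyset\}$.

Suppose that $X_{<l}$ and $T_l$ are given. Fix a family $\mathfrak{I}_l$ of exhaustions of $\Lambda_l$ as in Lemma \ref{lm:ideal}, and for $m < \omega$ put
$$T_{l,m} = \{s \in T_l : s \subs X_{<l} \times m\}.$$
Let $X_l$ be the set of all tuples $x = \seq{l,m,r,\seq{I_n : n<\omega},\alpha}$, where $m < \omega$, $r \in [\Lambda_l]^{<\omega}$, $\seq{I_n : n<\omega} \in \mathfrak{I}_l$ and $\alpha < \kappa$, such that
$$S_n(x) = T_{l,m} \cap B(r,I_n) \ne \emptyset \quad\text{for all } n < \omega.$$
We refer to the entries $m$, $r$ and $I_n$ of $x$ as $m(x)$, $r(x)$ and $I_n(x)$. Then let
$$T_{l+1} = \big\{s \cup \{(x,n)\} : x \in X_l,\ n < \omega,\ s \in S_n(x)\big\}.$$

Every $s \in T_l$ belongs to some $T_{l,m}$, and $s \in B(s,I)$ for all $I$. Therefore
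\begin{equation}\label{eq:stem}
\text{each $s \in T_l$ equals $r(x)$ for $\kappa$ many $x \in X_l$.}
\end{equation}
For such an $x$ we have $s \in S_0(x)$, since all members of $T_l$ have the same size. It follows that $|X_l| = \kappa$ and that each $s \in T_l$ has $\kappa$ many extensions in $T_{l+1}$. This completes the recursion.

Let $X$, $\Lambda$ and $T$ be the unions of the sets $X_l$, $\Lambda_l$ and $T_l$, respectively. For the sake of the next section we also include the set of branches
$$Y = \{y \subs \Lambda : y \cap \Lambda_l \in T_l \text{ for all } l < \omega\},$$
and work in the disjoint union $Z = X \cup Y$. For $y \in Y$ we put $r(y) = y$. So every point of $Z$ has a stem, which is finite exactly for the points of $X$.

\begin{lemma}\label{lm:coh}
Let $z \in Z$, $x \in X_l$ and $(x,j) \in r(z)$. Then
\begin{enumerate}[(a)]
\item $(x,j)$ is the only element of $r(z)$ in $X_l \times \omega$;
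\item $r(x) \subs r(z)$;
\item $r(z) \cap \Lambda_l \subs X_{<l} \times m(x)$;
\item $r(z) \cap I_j(x) \subs r(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $p$, a set $s \in T_p$ has exactly one element in $X_l \times \omega$ for each $l < p$, and if this element is $(x,j)$ then $s \cap \Lambda_l \in S_j(x)$. Hence (a)--(d) hold with $s$ in place of $r(z)$ whenever $(x,j) \in s \in T \cup Y$. This settles the case $z \in Y$.

If $z \in X_p$ then $r(z) = \bigcap S_0(z)$. Indeed, any $\lambda \in \Lambda_p \setm r(z)$ belongs to some $I_n(z)$, and then it is omitted by the members of the non-empty family $S_n(z) \subs S_0(z)$. Every $s \in S_0(z)$ contains $(x,j)$ and so satisfies (a)--(d), and these conditions pass to the intersection.
\end{proof}

For finite $a \subs \Lambda$ let
$$[a] = \{z \in Z : a \subs r(z)\},$$
and abbreviate $[\{(x,j)\}]$ to $[x,j]$. For $x \in X$, $y \in Y$ and $n < \omega$ let
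$$U_n(x) = \{x\} \cup \bigcup_{j \ge n} [x,j] \quad\text{and}\quad U_n(y) = [y \cap \Lambda_n].$$
The sets $[x,j]$, $j < \omega$, are pairwise disjoint by Lemma \ref{lm:coh}(a), and none of them contains $x$. Thus $U_n(x) \setm U_{n+1}(x) = [x,n]$. It is also clear that, for each $z \in Z$, the sets $U_n(z)$ decrease and have intersection $\{z\}$.

Let $\mathcal{A}_0$ be the Boolean algebra of subsets of $Z$ generated by the sets $U_n(x)$ with $x \in X$ and $n < \omega$. It contains every $[a]$, hence every $U_n(y)$ as well. We give $Z$ the topology with base $\mathcal{A}_0$.

A decreasing sequence of sets will be said to {\em decide} a set $G$ if one of its terms is included in $G$ or is disjoint from $G$. The subsets of $Z$ decided by a given sequence form a Boolean algebra.

\begin{lemma}\label{lm:base}
For every $z \in Z$ the sets $U_k(z)$, $k < \omega$, form a local base at $z$. Consequently, $Z$ is a first countable 0-dimensional Hausdorff space.
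\end{lemma}

\begin{proof}
It suffices to show that $\seq{U_k(z) : k < \omega}$ decides every generator $G = U_n(x)$ of $\mathcal{A}_0$. Let $x \in X_l$.

If $z \in Y$, then the stems of all points of $U_{l+1}(z)$ have one and the same element in $X_l \times \omega$, and $x \notin U_{l+1}(z)$. So $U_{l+1}(z)$ is included in $G$ or is disjoint from it.

Now let $z \in X_p$. If $z = x$ there is nothing to prove. If $z \in G \setm \{x\}$, then $(x,j) \in r(z)$ for some $j \ge n$, and Lemma \ref{lm:coh}(b) yields $U_0(z) \subs [x,j] \subs G$.

Finally, assume that $z \notin G$. Choose $k \ge m(x)$ so large that $x \notin U_k(z)$ and, in case $l < p$, also
$$\{x\} \times m(z) \subs I_k(z).$$
We claim that $U_k(z) \cap G = \emptyset$. A point $w$ of this intersection would differ from both $x$ and $z$, so there would be $j \ge n$ and $i \ge k$ with
$$(x,j) \in r(w) \quad\text{and}\quad (z,i) \in r(w).$$
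We apply Lemma \ref{lm:coh} to the stem of $w$. By (a), $p = l$ is impossible. If $p < l$, then (c) gives $i < m(x) \le k$, a contradiction. If $l < p$, then (c) gives $j < m(z)$, so $(x,j) \in I_k(z) \subs I_i(z)$. Now (d) gives $(x,j) \in r(z)$, contrary to $z \notin G$.
\end{proof}

\begin{lemma}\label{lm:pibase}
The family $\{[s] : s \in T\}$ is a $\pi$-base of $Z$, and both $X$ and $Y$ are dense in $Z$. Moreover, $Y$ is completely metrizable and $|Y| = \kappa^\omega$.
\end{lemma}

\begin{proof}
For $s \in T$ the set $[s]$ meets $X$ by \eqref{eq:stem}, and it meets $Y$ because $s$ extends to a branch. Each $U_n(y)$ is of the form $[s]$, while $U_n(x)$ includes $[s \cup \{(x,n)\}]$ for any $s \in S_n(x)$. This proves the first statement. By Lemma \ref{lm:base}, $y \mapsto \seq{y \cap \Lambda_l : l < \omega}$ is a homeomorphism of $Y$ onto a closed subspace of the product of the discrete spaces $T_l$. Finally, $|Y| = \kappa^\omega$ since every member of $T_l$ has $\kappa$ extensions in $T_{l+1}$.
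\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
We show that the subspace $X$ of $Z$ works. It is 0-dimensional and has size $\kappa$. The sets $U_0(x) \cap X$ for $x \in X_0$ are pairwise disjoint, by Lemma \ref{lm:coh}(a) and because the points of $X_0$ have empty stems. So $c(X) = \kappa$.

Let $\mathcal{G}_n = \{U_n(x) \cap X : x \in X\}$. A point $z \in X$ lies in $U_n(x)$ for some $x \ne z$ only if its finite stem contains a pair $(x,j)$ with $j \ge n$. Hence for all large $n$ the star of $z$ with respect to $\mathcal{G}_n$ is just $U_n(z) \cap X$. Thus $\seq{\mathcal{G}_n : n < \omega}$ is a development and $X$ is a Moore space. For the same reason, $z$ lies in $U_0(x)$ for only finitely many $x$. Every open cover of $X$ has a refinement of the form $\{U_{n(x)}(x) \cap X : x \in X\}$, so $X$ is metacompact.

By Lemma \ref{lm:pibase}, it remains to prove that $\{[s] \cap X : s \in T_{l,m}\}$ is anchored in $X$ for all $l,m < \omega$. Let $u$ be an ultrafilter on $T_{l,m}$. The choice of $\mathfrak{I}_l$ gives $r \in [\Lambda_l]^{<\omega}$ and $\seq{I_n : n<\omega} \in \mathfrak{I}_l$ with $T_{l,m} \cap B(r,I_n) \in u$ for all $n$. These sets are non-empty, so
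$$x = \seq{l,m,r,\seq{I_n : n<\omega},0} \in X_l,$$
and $S_n(x) \in u$ for all $n$. If $s \in S_n(x)$ then $t = s \cup \{(x,n)\} \in T_{l+1}$, whence
$$\emptyset \ne [t] \cap X \subs [s] \cap U_n(x).$$
So $x$ is a $u$-limit point of our family in $X$, and Proposition \ref{pr:uf} finishes the proof.
\end{proof}

Taking $\kappa = \cont^+$ and using Proposition \ref{pr:anch}(a), we get a counterexample of the least possible size.

\begin{corollary}\label{co:cplus}
There is a first countable weakly Lindel\"of Tychonoff space of size $\cont^+$. Hence \eqref{eq:bgw} fails for regular spaces.
\end{corollary}

The same space settles the two special cases mentioned in the introduction. Basile, Bella and Ridderbos proved $|X| \le wL(X)^\omega$ for Baire spaces with a rank 2 diagonal, and asked in \cite[Section 4]{BBR} whether the Baire assumption is needed. It is, because Moore spaces have rank 2 diagonals. Bella and Spadaro asked at the end of \cite[Section 2]{BS} whether a first countable regular space has size at most $\cont$ if the second player has a winning strategy in $G^\omega_{fin}(\mathcal{O},\mathcal{D})$. By Proposition \ref{pr:anch}(a), it need not.

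We can now put the two halves of this section together.

\begin{corollary}\label{co:char}
For an infinite cardinal $\mu$ the following are equivalent:
\begin{enumerate}[(i)]
\item No cardinal $\le \mu$ is measurable.

\smallskip

\item There is a weakly Lindel\"of, 0-dimensional, metacompact Moore space of size $(2^\mu)^+$.

\smallskip

\item There is a first countable weakly Lindel\"of regular space of size at least $\mu$.

\smallskip

\item There is a first countable weakly Lindel\"of Urysohn space of size at least $\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lm:mrowka}, Theorem \ref{tm:main} and Proposition \ref{pr:anch}(a) show that (i) implies (ii). The implications from (ii) to (iii) and from (iii) to (iv) are trivial, and (iv) implies (i) by Theorem \ref{tm:upper}.
\end{proof}

\section{On weakly Lindel\"of pseudocompact spaces}

In this section we ask whether some weak form of compactness or completeness restores \eqref{eq:bgw}. Local compactness does, by \cite{BC}. So does the Baire property within the class of Moore spaces, by \cite{BBR}. In particular, the space $X$ of Theorem \ref{tm:main} is not Baire when $\kappa > \cont$. We do not know what happens under countable compactness.

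\begin{problem}
Is there a first countable, weakly Lindel\"of, countably compact regular space of size greater than $\cont$?
\end{problem}

For pseudocompactness, and hence for the Baire property, we have a complete answer. We shall add to $Z$ a limit point for each member of a maximal family of discrete sequences of open sets. This is the idea of the Mr\'owka--Isbell $\Psi$-spaces; see \cite{TT} for related extensions of first countable spaces. The $\pi$-base indexed by the tree $T$ is what keeps the extension regular.

\begin{theorem}\label{tm:psc}
For every Mr\'owka cardinal $\kappa$ there is a first countable, 0-dimensional, $\sigma$-anchored, pseudocompact space $E$ of size $\kappa^\omega$ that has a dense completely metrizable subspace.
\end{theorem}

\begin{proof}
We keep the notation of Section 2. Call a sequence $p = \seq{t_i : i < \omega}$ of members of $T$ {\em escaping} if
\begin{enumerate}[(1)]
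\item every point of $Z$ has a neighborhood that meets $[t_i]$ for at most one $i$;

\smallskip

\item the sequence of the sets $W_n(p) = \bigcup_{i \ge n} [t_i]$ decides $[x,j]$ for every $(x,j) \in \Lambda$.
\end{enumerate}
By (1), the sets $W_n(p)$ are clopen in $Z$ and have empty intersection. By (2), they decide $[a]$ for every finite $a \subs \Lambda$. Two escaping sequences $p$ and $q$ are {\em apart} if $W_k(p) \cap W_k(q) = \emptyset$ for some $k$. Fix a maximal family $P$ of pairwise apart escaping sequences. Let $\mathcal{A}$ be the Boolean algebra generated by $\mathcal{A}_0$ and all the sets $W_n(p)$ with $p \in P$. It is a clopen base of $Z$.

We claim that for each $p \in P$ the sequence $\seq{W_k(p) : k < \omega}$ decides every member of $\mathcal{A}$. It is enough to check the generators. Let $x \in X$ and $n < \omega$. As $x$ lies outside one of the closed sets $W_k(p)$, there is $k \ge n$ with $U_k(x) \cap W_k(p) = \emptyset$. So $U_k(x)$ is decided, and hence so is
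$$U_n(x) = U_k(x) \cup \bigcup_{n \le j < k} [x,j].$$
Similarly, if $q \in P \setm \{p\}$, then $W_k(q) \cap W_k(p) = \emptyset$ for some $k \ge n$, and $W_n(q)$ is the union of $W_k(q)$ and finitely many sets of the form $[t]$. The sets $W_n(p)$ are trivially decided, and the claim follows.

Thus the non-empty sets $W_k(p)$ generate an ultrafilter $e_p$ of $\mathcal{A}$. Identify each $z \in Z$ with the ultrafilter $\{A \in \mathcal{A} : z \in A\}$, which is generated by the sets $U_k(z)$. Then $Z$ becomes a dense subspace of the Stone space of $\mathcal{A}$, and we let $E$ be the subspace
$$E = Z \cup \{e_p : p \in P\}.$$
It is 0-dimensional, and it is first countable because its points are countably generated ultrafilters. Both $X$ and $Y$ are dense in $E$. So $E$ is $\sigma$-anchored by Proposition \ref{pr:anch}(b), and has a dense completely metrizable subspace by Lemma \ref{lm:pibase}. Since $|P| \le \kappa^\omega = |Z|$, we have $|E| = \kappa^\omega$.

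Suppose that $E$ is not pseudocompact. Then there are $G_i \in \tau^+(E)$, $i < \omega$, such that every point of $E$ has a neighborhood meeting $G_i$ for at most one $i$. Pick $t_i \in T$ with $[t_i] \subs G_i$ and $|t_i| \ge i$. For $l < i$ let $t_i(l)$ denote the element of $t_i$ in $X_l \times \omega$. Passing to a diagonal subsequence, we may assume that for each $l$ the sequence $\seq{t_i(l) : i > l}$ is either eventually constant or eventually one-to-one.

Let $(x,j) \in X_l \times \omega$. Either $t_i(l) = (x,j)$ for all large $i$, or $t_i(l) \ne (x,j)$ for all large $i$. In the first case $[t_i] \subs [x,j]$ for these $i$. In the second case $[t_i] \cap [x,j] = \emptyset$ for these $i$, by Lemma \ref{lm:coh}(a). Hence $q = \seq{t_i : i < \omega}$ is escaping.

By the maximality of $P$, some $p \in P$, possibly $q$ itself, is not apart from $q$. Then each $W_n(p)$ meets $[t_i]$ for infinitely many $i$. So every neighborhood of $e_p$ meets infinitely many $G_i$, a contradiction.
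\end{proof}

Homogeneity often improves cardinality bounds, but it does not help here. To see this we use the theorem of Dow and Pearl \cite{DPe} that the $\omega$th power of every first countable 0-dimensional space is homogeneous.

\begin{corollary}
Let $\mu$ be an infinite cardinal such that no cardinal $\le \mu$ is measurable. Then there is a homogeneous, first countable, 0-dimensional, weakly Lindel\"of, pseudocompact space of size $(2^\mu)^+$ that has a dense completely metrizable subspace.
\end{corollary}

\begin{proof}
By Lemma \ref{lm:mrowka} we may apply Theorem \ref{tm:psc} to $\kappa = (2^\mu)^+$, and here $\kappa^\omega = \kappa$. The power $E^\omega$ is first countable, 0-dimensional and of size $\kappa$, and $Y^\omega$ is dense in it. It is homogeneous by \cite{DPe} and weakly Lindel\"of by Proposition \ref{pr:anch}.

To verify pseudocompactness, let $\prod_{k<\omega} G_{i,k}$, for $i < \omega$, be non-empty basic open sets of $E^\omega$. Since $E$ is pseudocompact and first countable, we can choose infinite sets $\omega \supset N_0 \supset N_1 \supset \cdots$ and points $z_{i,k} \in G_{i,k}$, for $i \in N_k$, such that $\seq{z_{i,k} : i \in N_k}$ converges to some $z_k \in E$. Every neighborhood of $\seq{z_k : k < \omega}$ then meets $\prod_{k<\omega} G_{i,k}$ for infinitely many $i$. Thus $E^\omega$ has no infinite locally finite family of non-empty open sets, that is, it is pseudocompact.
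\end{proof}

\end{document}
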